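\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{\bf Gravitational Dissociation of Ultra-high Energy Neutrinos
in Models with Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the cross sections of the gravity-induced transitions
$\nu\to lW$ and $\nu\to\nu Z$ in transplanckian neutrino-parton
collisions, to all orders in the eikonal and to first order in the
weak coupling. For $d\geqslant2$ extra dimensions they grow as
$s^{2/d}$ up to logarithms, whose two leading coefficients are found
exactly. At still higher energies the growth changes to $s^{2/(d+2)}$
and finally to $s$. These long-distance processes outgrow both
gravireggeon absorption and black hole production.
\end{abstract}

\section{Dissociation of brane particles in transplanckian collisions}
\label{sec:general}

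If gravity propagates in $d$ compact extra dimensions of radius $R_c$
while the SM fields live on a brane, the fundamental scale $M_D$ may
be far below the reduced Planck mass~\cite{ADD}. We normalize it by
$\bar M_{Pl}^2=R_c^dM_D^{2+d}$. Cosmic neutrinos can then collide with
partons at $\sqrt s\gg M_D$. The collisions which matter most for air
showers are those in which the neutrino disappears or loses a finite
fraction of its energy.

Kisselev and Petrov~\cite{KP} obtained an inelastic cross section by
summing reggeized Kaluza-Klein (KK) gravitons (see also \cite{KP2}).
The imaginary part of their eikonal is concentrated within a radius
$R_0\sim\sqrt{\alpha_g'}\,\ln s$, where $\alpha_g'$ is the
gravireggeon slope. On the brane this gives
$\sigma_{in}\sim\alpha_g'\ln^2s$. The inelasticity was assumed to be
unity.

At larger impact parameters $b\ll R_c$ the eikonal is real
\cite{EMR,GRW}:
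\begin{equation}
\chi(b)=\Big(\frac{b_c}{|b|}\Big)^d,\qquad
b_c^d=\frac{(4\pi)^{d/2-1}\Gamma(d/2)}{2}\,\frac{s}{M_D^{2+d}}.
\label{chi}
\end{equation}
We will repeatedly use the integral ($0<p<2$)
\begin{equation}
\begin{split}
2\int d^2b\,\Big[1-\cos\frac{A(\phi)}{|b|^{2/p}}\Big]
&=p\,c(p)\int_0^{2\pi}d\phi\,|A(\phi)|^p,\\
c(p)=\int_0^\infty dx\,\frac{1-\cos x}{x^{1+p}}
&=\frac{\pi}{2\Gamma(1+p)\sin(\pi p/2)},
\end{split}
\label{int}
\end{equation}
and the notation $\omega=2/d$, $\mu=2/(d+2)$. For $d\geqslant2$ it
gives the known elastic cross section~\cite{EMR}
\begin{equation}
\sigma_0=2\pi\omega\,c(\omega)\,b_c^2
=\frac{\pi^2b_c^2}{\Gamma(2/d)\sin(\pi/d)}\propto s^{2/d}.
\label{s0}
\end{equation}
The geometric cross section $\pi R_S^2$ for black hole
production~\cite{FS,EMR} grows only as $s^{1/(d+1)}$, since
\begin{equation}
R_S=\frac{1}{M_D}\Big[\frac{2^d\pi^{(d-3)/2}\,\Gamma((d+3)/2)}{d+2}\,
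\frac{\sqrt s}{M_D}\Big]^{1/(d+1)}.
\label{RS}
\end{equation}

Nevertheless, the energy loss was found in \cite{EMR} to be governed
by $b\lesssim R_S$, because an elastic collision at $b\sim b_c$
transfers only a fraction $\sim1/(sb_c^2)$ of the energy. Later
studies~\cite{IMM,later} share this picture: after a long-distance
collision the neutrino goes on with almost all its energy. The absence
of a charged lepton was proposed as a signature of such
events~\cite{IMM}.

These conclusions refer to a structureless neutrino. We will show that
its virtual $lW$ and $\nu Z$ components are set free at $b\sim b_c$,
so that hard inelastic collisions have \emph{the same power of energy
as $\sigma_0$}. The main result is Eq.~\eqref{main}.

The closest earlier work is that of Lodone and Rychkov~\cite{LR}. They
extended 't~Hooft's shock wave method~\cite{tH} to radiating particles
and applied it to gluon emission and the choice of the factorization
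scale. We use their framework, together with the Good-Walker
description of diffraction~\cite{GW}. The gravitational excitation of
strings, at a radius proportional to $s^{1/(d+2)}$, was found by
Amati, Ciafaloni and Veneziano~\cite{ACV}. Its tidal nature and its
extension to composite objects are discussed in \cite{Giddings}.

Let us first consider \emph{an arbitrary projectile made of minimally
coupled brane fields}. Throughout the paper the target is treated as
an external shock wave, which is the eikonal approximation. The metric
induced on the brane is
\begin{equation}
ds^2=2dx^+dx^--dx_\bot^2-2\Phi(x_\bot)\,\delta(x^+)(dx^+)^2 .
\end{equation}
Its determinant is constant, and the only modified component of the
inverse metric is $g^{--}=2\Phi\,\delta(x^+)$. The totally
antisymmetric part of the spin connection vanishes. Hence the
Lagrangian changes by exactly $\Phi\,\delta(x^+)T_{--}$, and crossing
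the shock is described by the unitary operator
\begin{equation}
S=\exp\Big[i\int d^2x_\bot\,\Phi(x_\bot)\int dx^-\,T_{--}\Big].
\label{S}
\end{equation}
In the gauge $A_-=0$, the integral of $T_{--}$ over $x^-$ is the free
density of the momentum $p^+$. It counts fermions, transverse gauge
bosons and scalars, including the Goldstone fields which represent
longitudinal $W$ and $Z$. So each quantum acquires the phase
$p^+\Phi(x_\bot)$, whatever its spin and mass (cf.~\cite{LR}). For a
quantum carrying the whole momentum this phase is \eqref{chi}.

Let the constituents have momentum fractions $z_i$ and transverse
positions $b+r_i$, with $\sum z_i=1$ and $\sum z_ir_i=0$. Their total
phase is
\begin{equation}
X(b)=\sum_iz_i\,\chi(b+r_i).
\end{equation}
Suppose that the projectile has a normalizable Fock expansion (with an
ultraviolet cutoff, if necessary), and let $\langle\dots\rangle$ be the
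average with its squared wave functions. The amplitude to remain in
the initial internal state is $\langle e^{iX}\rangle$. By unitarity,
the dissociation cross section is
\begin{equation}
\sigma_{dis}=\int d^2b\,\big[1-|\langle e^{iX}\rangle|^2\big]
=\Big\langle\int d^2b\,[1-\cos(X-X')]\Big\rangle,
\label{GWf}
\end{equation}
where $X'$ belongs to a second, independent configuration.

The constraints on $z_i$ and $r_i$ imply
\begin{equation}
X-\chi=\sum_iz_i\,h(b,r_i),\qquad
h(b,a)=\chi(b+a)-\chi(b)-a\cdot\nabla\chi(b).
\end{equation}
This cancellation of the first two Taylor terms expresses the
equivalence principle. Let $C$ denote constants which depend only on
$d$. For all $a$ and $b$ we have
\begin{equation}
|h(b,a)|\leqslant C\,b_c^d\,a^2\big(|b|^{-d-2}+|b+a|^{-d-2}\big).
\label{h}
\end{equation}
For $|b|\geqslant2|a|$ this is Taylor's formula. Otherwise both $|b|$
and $|b+a|$ are less than $3|a|$, and each term of $h$ obeys the bound
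separately. Now $1-\cos x\leqslant2\min(1,|x|)$, and the last function
is subadditive. Integrating term by term, we get for $d\geqslant1$
\begin{equation}
\int d^2b\,[1-\cos(X-X')]\leqslant C\,b_c^{d\mu}
\Big[\sum_i(z_ir_i^2)^\mu+\sum_j(z_j'r_j'^{\,2})^\mu\Big].
\label{dom}
\end{equation}

Let us fix both configurations, put $b=b_c^{d/(d+2)}v$, and send
$b_c\to\infty$. Then $X-\chi\to Q(\phi)/|v|^{d+2}$, where
\begin{equation}
Q(\phi)=\frac d2\sum_iz_i\big[(d+2)(r_i\cdot e)^2-r_i^2\big],
\qquad e=(\cos\phi,\sin\phi)=\frac{v}{|v|}.
\label{Q}
\end{equation}
By \eqref{h}, the integrand is bounded by a multiple of
$\min(1,|v|^{-d-2})$, so the limit can be taken under the integral over
$v$. If $\langle\sum(z_ir_i^2)^\mu\rangle$ is finite, \eqref{dom}
allows us to take it under the average as well. With the help of
\eqref{int}, we obtain
\begin{equation}
\lim_{s\to\infty}\frac{\sigma_{dis}}{b_c^{d\mu}}
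=\frac{\mu\,c(\mu)}{2}\,
\Big\langle\int_0^{2\pi}d\phi\,|Q-Q'|^\mu\Big\rangle .
\label{tidal}
\end{equation}
Without the finiteness condition, Fatou's lemma shows that the lower
limit is at least the right-hand side.

The angular mean of $Q$ is $(d^2/4)\sum z_ir_i^2$, which has a
continuous distribution in every multiparticle Fock sector. So the
right-hand side of \eqref{tidal} is strictly positive whenever such a
sector is present. Thus, as long as the relevant impact parameters are
below $R_c$, \emph{the inelastic cross section of any such particle
grows at least as $s^{2/(d+2)}$}, in place of $\ln^2s$. The limit
\eqref{tidal} sets in when $b_c$ exceeds the size of the projectile.
For a cosmic neutrino the opposite case is the more important one.

\section{Dissociation of cosmic neutrinos into leptons and weak bosons}
\label{sec:nu}

Now we turn to \emph{the SM neutrino, at first order in the weak
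coupling}. Lepton masses and boson widths are neglected. The boson
$V=W,Z$ has mass $m$ and couples to the left-handed current with
$g_W=g/\sqrt2$ or $g_Z=g/(2\cos\theta_W)$. We put
$\alpha_V=g_V^2/4\pi$.

Let the boson carry the momentum fraction $z$ and the relative
transverse momentum $k$, and let $\bar z=1-z$. The invariant mass of
the pair is given by $M^2=(k^2+\bar zm^2)/z\bar z$. The squared
light-front vertices are $2g_V^2k^2(1+\bar z^2)/z^2\bar z$ for
transverse bosons and $4g_V^2m^2\bar z/z^2$ for longitudinal ones.
Multiplying them by $dz\,d^2k/(16\pi^3z\bar zM^4)$ gives the standard
splitting probability~\cite{split}
\begin{equation}
\frac{\alpha_V}{2\pi^2}\,
\frac{P(z)\,k^2+2\bar z^2m^2/z}{(k^2+\bar zm^2)^2}\,dz\,d^2k,
\qquad P(z)=\frac{1+\bar z^2}{z}.
\end{equation}
After a Fourier transformation of the amplitudes to the transverse
separation $r$, it becomes $(\alpha_V/\pi)\,w\,dz\,dr/r$, with
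\begin{equation}
w(z,x)=x^2\Big[P(z)K_1^2(x)+\frac{2\bar z}{z}K_0^2(x)\Big],
\qquad x=mr\sqrt{\bar z}.
\label{w}
\end{equation}
The function $zw$ is bounded and decreases exponentially in $x$, and
$|w-P|\leqslant Cx/z$.

The operator \eqref{S} multiplies the bare neutrino by $e^{i\chi}$ and
the pair by $e^{iX}$. After the physical neutrino is subtracted, the
outgoing pair has the original wave function times $e^{iX}-e^{i\chi}$.
Summing over the final transverse momenta, we find%
\footnote{The structure of \eqref{master} is familiar from
bremsstrahlung in QED and QCD~\cite{dipole}. The electromagnetic
counterpart of our process is $W$ production in the field of a
nucleus~\cite{ZB}. Only the purely gravitational contribution is
considered here.}
\begin{equation}
\frac{d\sigma_V}{dz}=\frac{\alpha_V}{\pi}\int_0^\infty\frac{dr}{r}\,
w(z,mr\sqrt{\bar z})\,\Sigma(z,r),
\label{master}
\end{equation}
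where
\begin{equation}
\Sigma(z,r)=\int d^2b\,|e^{i\Delta}-1|^2,\qquad
\Delta=z\chi(b+\bar zr)+\bar z\chi(b-zr)-\chi(b).
\end{equation}
The argument which led to \eqref{dom} gives
\begin{equation}
\Sigma(z,r)\leqslant C\,(b_c^d\,z\bar z\,r^2)^\mu .
\label{small}
\end{equation}
Therefore $\sigma_V$ is finite for every $d\geqslant1$, with no cutoff
at small $r$ or small $z$.

Let us evaluate it for \emph{$d\geqslant2$ and $mb_c\ll1$}. For
$M_D\geqslant12$ TeV the product $m_Wb_c$ stays below unity up to
$E_\nu\simeq3\cdot10^{21}$ eV. We define
\begin{equation}
L=\ln\frac{1}{mb_c}
\end{equation}
and set $b_c=1$ during the calculation. The symbol $O(1)$ means a
quantity bounded as $L\to\infty$ at fixed $d$.

We need several estimates of $\Sigma$ which are uniform in $z$. Let
$N[f]$ be the $L^2$ norm of $e^{if(b)}-1$. Then
\begin{equation}
N[f_1+f_2]\leqslant N[f_1]+N[f_2],\qquad
N^2[\beta\chi(b-a)]=|\beta|^\omega\sigma_0 .
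\label{norm}
\end{equation}
In particular, $\Sigma\leqslant9\sigma_0$.

Consider a sum $f=\sum\beta_j\chi(b-a_j)$ of two or three terms with
$|\beta_j|\leqslant1$, whose centers are at least $\rho\geqslant1$
apart. Compare $e^{if}-1$ with the function which equals
$e^{i\beta_j\chi(b-a_j)}-1$ in each disk $|b-a_j|<\rho/2$ and vanishes
elsewhere. The difference is at most
$\sum\chi(b-a_j)\,\theta(|b-a_j|-\rho/2)$, whose norm is
$O(\rho^{1-d})$. The squared norm of the comparison function is
$\sigma_0\sum|\beta_j|^\omega+O(\rho^{2-2d})$. Hence
\begin{equation}
\Big|N^2[f]-\sigma_0\sum_j|\beta_j|^\omega\Big|\leqslant C/\rho .
\label{sep}
\end{equation}
For $\rho<1$ this follows from \eqref{norm}. Applied to $\Delta$, it
gives
\begin{equation}
\big|\Sigma(z,r)-\sigma_0(1+z^\omega+\bar z^\omega)\big|
\leqslant\frac{C}{z\bar zr}.
\label{large}
\end{equation}

A soft boson acts mainly by displacing the lepton. We therefore
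introduce
\begin{equation}
\Sigma_1(a)=N^2[\chi(b-a)-\chi(b)].
\end{equation}
It satisfies
\begin{equation}
\Sigma_1(a)\leqslant Ca^{2/(d+1)},\quad
|\Sigma_1(a)-2\sigma_0|\leqslant\frac Ca,\quad
|\Sigma(z,r)-\Sigma_1(zr)|\leqslant Cz^{1/d}.
\label{S1}
\end{equation}
The first inequality is derived like \eqref{small}, starting from
$|\chi(b-a)-\chi(b)|\leqslant Ca(|b|^{-d-1}+|b-a|^{-d-1})$. The second
is \eqref{sep}. The third follows from \eqref{norm}, since the two
phases differ by $z\chi(b+\bar zr)-z\chi(b-zr)$.

Let us now split $\Sigma$ into three terms,
\begin{equation}
\Sigma(z,r)=\Sigma_1(zr)+\sigma_0\,\zeta(z)\,\theta(r-1)+R(z,r),
\qquad\zeta=z^\omega+\bar z^\omega-1,
\label{dec}
\end{equation}
where $0\leqslant\zeta\leqslant z^\omega$. By \eqref{small},
\eqref{large} and \eqref{S1},
\begin{equation}
|R|\leqslant C\min\big(z^{1/d},\;r^{2/(d+1)},\;(z\bar zr)^{-1}\big).
\end{equation}
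Thus $\int|R|\,dr/r\leqslant Cz^{1/d}(1+|\ln z\bar z|)$. Since
$w\leqslant C/z$, the term $R$ contributes $O(1)$ to
$\pi\sigma_V/\alpha_V$.

For the second term we use
\begin{equation}
\int_1^\infty\frac{dr}{r}\,w
=P(z)\,L+O\Big(\frac{1+|\ln\bar z|}{z}\Big).
\label{wint}
\end{equation}
Its contribution is $\sigma_0I_dL+O(1)$, where
\begin{equation}
I_d=\int_0^1dz\,P\,\zeta
=d-\frac{3d}{d+2}+\frac32-2\big[\psi(1+\omega)+\gamma\big].
\label{Id}
\end{equation}
Here $\psi$ is the digamma function and $\gamma$ is the Euler constant.

In the first term of \eqref{dec} we change the variable to $a=zr$. Its
contribution is
\begin{equation}
\int_0^\infty\frac{da}{a}\,\Sigma_1(a)\,G(ma),\qquad
G(t)=\int_0^1dz\,w\big(z,t\sqrt{\bar z}/z\big).
\label{first}
\end{equation}
For $t>1$ the bound $w\leqslant C/zx$ gives $G\leqslant C/t$. For
$t<1$ we write
\begin{equation}
w=\frac2z\,U(x)-(2-z)\,x^2K_1^2-2x^2K_0^2,\qquad U=x^2(K_0^2+K_1^2).
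\end{equation}
The last two terms integrate to $-3/2+O(\sqrt t)$. In the first one,
replacing $\sqrt{\bar z}$ by 1 changes $U$ by at most
$C\min(t/z,|\ln\bar z|)$, and the integral by $O(\sqrt t)$. Because
$(xK_0K_1)'=-U/x$, what remains equals $2tK_0(t)K_1(t)$. So
\begin{equation}
G(t)=-2\ln t+g_0+O(\sqrt t),\qquad g_0=2\ln2-2\gamma-\frac32 .
\label{G}
\end{equation}

Define the number $\lambda_d$ by
\begin{equation}
\Sigma_1(a)=2\sigma_0\,\theta(a-e^{-\lambda_d})+R_1(a),\qquad
\int_0^\infty\frac{da}{a}\,R_1(a)=0 .
\label{lam}
\end{equation}
By \eqref{S1}, $R_1$ decreases as a power at both ends. Since
$|G(ma)-2L|\leqslant C(1+|\ln a|)$, it contributes $O(1)$ to
\eqref{first}. The step function gives
\begin{equation}
2\sigma_0\big[(L+\lambda_d)^2+g_0L\big]+O(1).
\label{step}
\end{equation}

It remains to find $\lambda_d$. According to \eqref{lam}, as
$\eta\to+0$,
\begin{equation}
\int_0^\infty\frac{da}{a^{1+\eta}}\,\Sigma_1(a)
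=2\sigma_0\Big(\frac1\eta+\lambda_d\Big)+o(1).
\label{Mellin}
\end{equation}
On the other hand, we may put $b=au$, regard $u$ as a complex number,
and integrate over $a$ first. With $p=(2-\eta)/d$, the left-hand side
becomes
\begin{equation}
\omega\,c(p)\!\int\! d^2u\,\big||u-1|^{-d}-|u|^{-d}\big|^p
=2\omega\,c(p)\!\int_{|v|<1}\!
\frac{d^2v\,(1-|v|^d)^p}{|v|^{2-\eta}\,|1-v|^{2+\eta}}.
\end{equation}
Here we used the symmetry $u\to1-u$ and mapped the half-plane
$|u|<|u-1|$ onto the unit disk by $v=u/(u-1)$. The angular mean of
$|1-v|^{-2}$ is $1/(1-|v|^2)$. After the singularity at $v=0$ is
subtracted, the last integral is found to be
$2\pi(1/\eta+H_d)+o(1)$, where
\begin{equation}
H_d=\int_0^1\frac{d\rho}{\rho}
\Big[\frac{(1-\rho^d)^{2/d}}{1-\rho^2}-1\Big].
\end{equation}
Expanding $c(p)$ and comparing with \eqref{Mellin}, we get
\begin{equation}
\lambda_d=H_d+\frac1d\Big[\psi(1+\omega)+\frac\pi2\cot\frac\pi d\Big].
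\label{lamd}
\end{equation}
For even $d$ the substitution $\tau=\rho^d$ reduces $H_d$ to beta
functions:
\begin{equation}
H_d=\frac1d\Big[-\psi(\omega)-\gamma
+\sum_{j=1}^{d/2-1}\mathrm{B}(j\omega,\omega)\Big].
\end{equation}

Adding the three contributions and restoring $b_c$, we arrive at our
main result:
\begin{equation}
\boxed{\;\sigma_V=\frac{\alpha_V}{\pi}\,\sigma_0\,
\big[\,2L^2+B_dL+O(1)\,\big],\qquad B_d=4\lambda_d+2g_0+I_d\;}
\label{main}
\end{equation}
with $\sigma_0$, $I_d$, $g_0$ and $\lambda_d$ given by \eqref{s0},
\eqref{Id}, \eqref{G} and \eqref{lamd}. For two extra dimensions
$H_2=I_2=0$, and
\begin{equation}
\sigma_V=\frac{\pi\alpha_V\,s}{2M_D^4}\,
\big[\,2L^2+(4\ln2-6\gamma-1)L+O(1)\,\big].
\end{equation}

The sharing of energy follows from the same estimates. By
\eqref{small}, \eqref{large} and \eqref{wint},
\begin{equation}
\frac{d\sigma_V}{dz}=\frac{\alpha_V}{\pi}\,\sigma_0
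\Big[P(z)\,(1+z^\omega+\bar z^\omega)\,L
+O\Big(\frac{1+|\ln z\bar z|}{z}\Big)\Big].
\label{spec}
\end{equation}
The three terms in $1+z^\omega+\bar z^\omega$ describe the scattering
of the initial neutrino, of the boson and of the final lepton.
Integration gives
\begin{equation}
\begin{split}
\int_0^1dz\,z\,\frac{d\sigma_V}{dz}
&=\frac{\alpha_V}{\pi}\,\sigma_0\,[\kappa_dL+O(1)],\\
\kappa_d&=\frac43+\frac{2}{1+\omega}+\frac{1}{3+\omega}
+\frac{2}{(1+\omega)(2+\omega)(3+\omega)}.
\end{split}
\label{loss}
\end{equation}
The mean energy fraction of the boson is thus $\kappa_d/2L$ at large
$L$. Unlike the elastic recoil, it is not suppressed by a power of
$s$. In the $W$ channel the rest of the energy goes to a charged
lepton. Up to logarithms, the ratios of \eqref{main} and \eqref{loss}
to $\pi R_S^2$ both grow as $s^{(d+2)/[d(d+1)]}$.

Let us next consider \emph{the opposite limit $mb_c\gg1$}, where $d=1$
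is also allowed. By \eqref{Q} and \eqref{int},
$\Sigma\simeq\mu\,c(\mu)\,\Omega_d\,(b_c^dz\bar zr^2)^\mu$, with
\begin{equation}
\Omega_d=\int_0^{2\pi}d\phi\,
\Big|\frac d2\big[(d+2)\cos^2\phi-1\big]\Big|^\mu .
\end{equation}
The bound \eqref{small} justifies inserting this limit in
\eqref{master}, and in its integral over $z$. We have
\begin{equation}
k_\mu\equiv\int_0^\infty dx\,x^{1+2\mu}K_0^2(x)
=\frac{2^{2\mu-1}\,\Gamma^4(1+\mu)}{\Gamma(2+2\mu)},
\end{equation}
and the same integral of $K_1^2$ equals $k_\mu(1+\mu)/\mu$. Therefore
\begin{equation}
\frac{d\sigma_V}{dz}\simeq\frac{\alpha_V}{\pi}\,c(\mu)\,\Omega_d\,k_\mu
\Big(\frac{b_c^d}{m^2}\Big)^{\mu}z^{\mu-1}
\big[(1+\mu)(1+\bar z^2)+2\mu\bar z\big]\propto s^{2/(d+2)}.
\label{high}
\end{equation}

As \emph{$s\to\infty$ at fixed $R_c$}, the relevant impact parameters
exceed $R_c$. On a torus, \eqref{chi} is then replaced, up to an
additive constant, by
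\begin{equation}
\chi=2G_Ns\Big[-\ln|b|+\sum_{n\in\mathbb Z^d,\,n\neq0}
K_0\big(|n||b|/R_c\big)\Big],\qquad
G_N=\frac{1}{8\pi\bar M_{Pl}^2}.
\end{equation}
The $j$-th derivatives of the KK sum are $O(|b|^{-d-j})$, so this part
alone obeys \eqref{h} and \eqref{small}. By \eqref{norm}, it changes
$\sqrt\Sigma$ by $O(s^{\mu/2})=o(\sqrt s)$.

The logarithm gives $\Delta\simeq G_Ns\,z\bar zr^2\cos2\phi/b^2$ at
large $b$. It satisfies \eqref{h} with $d=0$ and $G_Ns$ in place of
$b_c^d$. Together with $|e^{if}-1|\leqslant\min(2,|f|)$, this bounds
its $N^2$ by $CG_Ns\,z\bar zr^2$ and again permits passing to the
limit. We get $\Sigma\simeq2\pi G_Ns\,z\bar zr^2$ and, since $k_1=1/3$,
\begin{equation}
\frac{d\sigma_V}{dz}\simeq\frac{4\alpha_VG_Ns}{3m^2}\,
(1+\bar z+\bar z^2),\qquad
\sigma_W+\sigma_Z\simeq\frac{11}{3\sqrt2\,\pi}\,G_FG_N\,s .
\label{4D}
\end{equation}
Here $\alpha_W/m_W^2=2\alpha_Z/m_Z^2=G_F/(\sqrt2\,\pi)$ was used. Thus
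compactness does not restore a logarithmic growth. Formula \eqref{4D}
also holds in ordinary four-dimensional gravity at $G_Ns\gg1$.

Let us check how much these results depend on short distances. The
external field approximation requires $r\gtrsim s^{-1/2}$ and
$z\gtrsim m^2/s$. By \eqref{small}, the excluded regions contribute at
most of order $\alpha_Vb_c^2(sb_c^2)^{-\mu}$. In the allowed region the
total splitting probability is of order $\alpha_V\ln^2(s/m^2)$.

Suppose now that the factors $e^{iX}$ and $e^{i\chi}$ are replaced by
arbitrary numbers of modulus at most one whenever one of the points
$b$, $b+\bar zr$, $b-zr$ is within a distance $b_0$ of the target. Then
$\Sigma$ changes by at most $12\pi b_0^2$, and
\begin{equation}
|\delta\sigma_V|\lesssim\alpha_V\,b_0^2\,\ln^2(s/m^2).
\end{equation}
One may take for $b_0$ the gravireggeon radius $R_0$, the radius $R_S$,
the string excitation radius $\propto s^{1/(d+2)}$~\cite{ACV}, or the
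graviton emission radius $\propto s^{2/(3d+2)}$~\cite{GRW}. All of them
grow more slowly than $b_c\propto s^{1/d}$, so such corrections to
\eqref{main} are suppressed by a power of $s$.

For a nucleon target, \eqref{main} is folded with the parton
distributions $f_i$, taken at the scale $1/b_c$~\cite{EMR,LR}:
\begin{equation}
\sigma_V^{\nu N}(s)=\int_{x_0}^1dx\sum_if_i(x)\,\sigma_V(xs),
\qquad x_0s\gg M_D^2 .
\end{equation}
Since $\sigma_0(xs)\geqslant x\,\sigma_0(s)$ and $L(xs)\geqslant L(s)$,
at large $L(s)$ we obtain
\begin{equation}
\sigma_V^{\nu N}(s)\geqslant\xi\,\frac{\alpha_V}{\pi}\,\sigma_0(s)\,
\big[2L^2(s)+B_dL(s)+O(1)\big].
\end{equation}
Here $\xi=\int_{x_0}^1dx\,x\sum_if_i$ is the momentum fraction carried
by the partons with $x>x_0$. The power growth therefore does not rely
on any rise of the distributions at small $x$.

Table~\ref{tab} illustrates the size of the effect. We take $M_D=12$
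TeV, which is above the ATLAS limits (11.2 TeV for $d=2$ and 5.9 TeV
for $d=6$)~\cite{ATLAS}.%
\footnote{Astrophysical limits, which depend on the lightest KK modes,
are not imposed.}
The partonic energy of 120 TeV corresponds to
$xE_\nu\simeq8\cdot10^{18}$ eV.

\begin{table}[ht]
\begin{center}
\caption{\small The coefficient $B_d$ and neutrino-parton cross
sections (in pb) for $M_D=12$ TeV and $\sqrt s=120$ TeV. The rows
$\sigma_W$ and $\sigma_Z$ contain the two logarithmic terms of
\eqref{main}, with $\alpha_W=0.0170$ and $\alpha_Z=0.0109$.}
\label{tab}
\bigskip
\begin{tabular}{||c||c|c|c||}
\hline
$d$ & 2 & 4 & 6\\ \hline
$B_d$ & $-1.69$ & 5.87 & 11.20\\ \hline
$b_c/R_S$ & 3.6 & 1.8 & 1.5\\ \hline
$\sigma_0$ & 1330 & 530 & 500\\ \hline
$\sigma_W$ & 97 & 120 & 160\\ \hline
$\sigma_Z$ & 56 & 75 & 100\\ \hline
$\pi R_S^2$ & 33 & 64 & 98\\ \hline
\end{tabular}
\end{center}
\end{table}

At this energy the logarithmic terms already exceed the geometric black
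hole cross section. They should be read as order-of-magnitude values.
Since $L\simeq3$, the non-logarithmic term may be substantial. For
$d=4$ and 6, higher weak orders and corrections in $R_S/b_c$ are not
small either. If the string scale is near or below $M_D$, then $R_0$ is
not yet small compared with $b_c$, and the absorption found in
\cite{KP} remains important. All the entries are well below the SM
neutrino-nucleon cross section, which is several times $10^4$ pb at
$E_\nu=10^{19}$--$10^{20}$ eV~\cite{Gandhi}.

\section{Conclusions}

We have shown that a neutrino crossing the gravitational field of a
transplanckian parton dissociates into a lepton and a weak boson at
impact parameters much larger than the gravireggeon and Schwarzschild
radii. For $mb_c\ll1$ and $d\geqslant2$ the cross section is given by
\eqref{main}. Up to logarithms it grows as $s^{2/d}$, to be compared
with $\ln^2s$ for gravireggeon absorption, $s^{1/(d+1)}$ for black hole
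production and $s^{2/(d+2)}$ for string excitation. It depends only on
$d$, $M_D$ and measured SM parameters. At higher energies it goes over
into \eqref{high} and \eqref{4D}.

The energy distribution \eqref{spec} is calculated, so no assumption
about the inelasticity is needed. Long-distance gravitational
collisions do produce leading charged leptons. At sufficiently high
partonic energy they also take more energy from the neutrino than the
collisions at $b\lesssim R_S$.

We have not evaluated the non-logarithmic term in \eqref{main}, resummed
higher powers of $\alpha_VL^2$, or computed detector event rates. The
region $xs\sim M_D^2$ lies outside the eikonal approximation and must be
added separately in a neutrino-nucleon analysis.

\end{document}
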